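\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem*{defi}{Definition}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Mo}{Mo}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\pt}{\mathrm{pt}}
\begin{document}
\title[Integral mirror symmetry]{Integral mirror symmetry for lattice polarized irreducible holomorphic symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We lift Camere's mirror map to an isomorphism of variations of Hodge structure on the total cohomology, for every deformation type and every zero-dimensional cusp. For suitable $B$-fields it identifies the lattices of topological K-theory. For untwisted families of the known deformation types we determine exactly when an integral mirror exists: the obstructed primes are those dividing the Fujiki constant or the divisor of the cusp.
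\end{abstract}
\maketitle

\section{Introduction}

In its Hodge-theoretic form, mirror symmetry asks for an isomorphism of integral variations of Hodge structure. One comes from the complex moduli of a manifold near a cusp, the other from the K\"ahler moduli of its mirror. For K3 surfaces it is obtained by exchanging two hyperbolic planes in the Mukai lattice \cite{AM,D}. In higher dimension, Verbitsky \cite{V} proved a local statement with complex coefficients for generic, hence non-projective, holomorphic symplectic manifolds, and Huybrechts \cite{Hu} studied the corresponding period spaces.

Camere \cite{C} treated projective families. Let $L$ be the Beauville lattice and $M\subset L$ a primitive hyperbolic sublattice. To a cusp $f$ coming from a splitting $M^\perp=U(m)\oplus\check M$ she attaches a mirror map, from a neighbourhood of $f$ in the moduli space of $M$-polarized manifolds to the complexified K\"ahler cone of an $\check M$-polarized one. She shows that it matches the weight two Griffiths--Yukawa coupling with the form on $\check M_\IC$. This concerns only $H^2$, and only the cusps which split in this way.

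Here we consider all cusps, the total cohomology, and the integral structure given by topological K-theory. Theorem \ref{all} shows, for every deformation type, that the mirror map lifts to an isomorphism of rational variations, which is integral once both families are twisted by explicit $B$-fields. One would like to remove the twist from the given family. Our main result, Theorem \ref{main}, says exactly when this can be done in the known deformation types:
\begin{quote}\itshape
Let $c$ be the Fujiki constant, $d$ the divisor of $f$ in $L$, and $R\subset\IQ$ a subring. The untwisted $M$-polarized family has a mirror over $R$ at the cusp $f$ if and only if $cd$ is invertible in $R$.
\end{quote}
The mirror is allowed to be twisted, and to be of any deformation type, known or not. For $R=\IZ$ the answer is thus the following. In type OG10 a mirror always exists. In type $K3^{[n]}$ it exists precisely when $d=1$, so at every cusp precisely when $n-1$ is square-free. In generalized Kummer type and in type OG6 it never exists, although the lattice-theoretical construction applies. For hypothetical further deformation types we obtain, without twist, only necessary conditions (Proposition \ref{obs}).

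The use of the Looijenga--Lunts--Verbitsky group in mirror symmetry is due to Verbitsky \cite{V}; an integral version for abelian varieties is in \cite{GLO}, and $B$-fields play a similar role in \cite{HT}. Our existence proofs rest on Taelman's theorem on derived equivalences \cite{T}. In type $K3^{[n]}$ the integrality statement we need is essentially contained in the work of Taelman and Beckmann \cite{T,Be}, and the action of Poincar\'e sheaves on extended Mukai lattices is computed in \cite{HS}. In type OG10 we rely on the equivalence constructed in Yu's recent preprint \cite{Y}. In type OG6 we use instead Lagrangian correspondences built from the double cover of \cite{MRS}. The negative answer is suggested by Kim's result \cite{Ki} that dual Lagrangian fibrations in Kummer and OG6 type are orbifolds; that result does not by itself exclude a smooth mirror.

Section \ref{prel} fixes notation and Section \ref{var} defines the two variations. Section \ref{mirror} contains the results which do not depend on the deformation type, and Section \ref{known} treats the known types.

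\section{Preliminary notions}\label{prel}

\subsection{Lattices}
Throughout, $R$ is a subring of $\IQ$ and $L_R=L\otimes R$. A rational number with a positive power in $R$ lies in $R$. The \emph{divisor} of a primitive $f\in L$ is the positive generator of $(f,L)$. A \emph{hyperbolic pair} is a pair of isotropic vectors $f,g$ with $(f,g)=1$; it spans a lattice $U$.

In a quadratic space, $x\wedge y$ denotes the endomorphism $z\mapsto (y,z)x-(x,z)y$. For $x$ isotropic and $a\perp x$ we put $E(x,a)=\exp(x\wedge a)$. This element of the spin group acts as the Eichler transvection
\[
z\mapsto z+(a,z)x-(x,z)a-\tfrac12(a,a)(x,z)x .
\]
For an even lattice $L$, the stable special orthogonal group $\widetilde{SO}{}^+(L)$ contains $E(x,a)$ for $x,a\in L$, as well as the products of two reflections in vectors of square $-2$. We use two standard facts \cite[\S3]{GHS}.
\begin{enumerate}
\item[(L1)] If $L\supset 2U$, every vector of $L_\IQ$ is orthogonal to some copy of $U$ in $L$.
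\item[(L2)] If $L\supset 3U$, the isotropic vectors of divisor $1$ span $L$ and form one orbit under $\widetilde{SO}{}^+(L)$. In particular each belongs to a hyperbolic pair in $L$ whose orthogonal complement contains $2U$.
\end{enumerate}

\subsection{Irreducible holomorphic symplectic manifolds}
Let $X$ be an irreducible holomorphic symplectic manifold of dimension $2n$, and put $L=H^2(X,\IZ)$ and $H=H^*(X,\IQ)$. There are rational numbers $c$ and $r$ such that, for $\lambda\in L_\IQ$ and $t=(\lambda,\lambda)/2$,
\begin{equation}\label{fujiki}
\int e^\lambda=\frac{c}{n!}\,t^n,\qquad \int e^\lambda\sqrt{\td}=\frac{c}{n!}\,(t+r)^n .
\end{equation}
The first formula defines the \emph{Fujiki constant} $c$, and the second is proved in \cite{N}. Also $\int e^\lambda\,\td$ is a polynomial $P(t)$, and (\ref{fujiki}) gives its two leading terms:
\begin{equation}\label{RR}
n!\,P(t)=c\,t^n+2ncr\,t^{n-1}+\cdots .
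\end{equation}
The known deformation types with $n\geq2$ are the following \cite{R2}.
\[
\begin{array}{c|c|c}
\text{type}&L&c\\\hline
K3^{[n]}&3U\oplus2E_8\oplus\langle-2(n-1)\rangle&1\\
\mathrm{Kum}_n&3U\oplus\langle-2(n+1)\rangle&n+1\\
\mathrm{OG6}&3U\oplus\langle-2\rangle\oplus\langle-2\rangle&4\\
\mathrm{OG10}&3U\oplus2E_8\oplus A_2&1
\end{array}
\]
In each case the monodromy group $\Mo^2(L)$ contains $\widetilde{SO}{}^+(L)$ \cite{Mar,Mar2,MR,O}. In the first two cases the last summand is generated by $\delta$, half the exceptional divisor. Writing a primitive isotropic vector as $x+l\delta$, one sees that its divisor $d$ divides $x$ and is prime to $l$, and that the values of $d$ are the integers with $d^2\mid n-1$, respectively $d^2\mid n+1$. In O'Grady's cases $d=1$, because the discriminant forms have no nonzero isotropic element.

Let $V=\IQ\alpha\oplus L_\IQ\oplus\IQ\beta$, where $\alpha,\beta$ are isotropic, orthogonal to $L$, and $(\alpha,\beta)=-1$. By \cite{LL,V2} (see \cite[\S3]{T}), the Lie algebra $\g\subset\mathrm{End}(H)$ generated by the Lefschetz triples is identified with $\mathfrak{so}(V)$. Cup product with $\lambda$ is $\beta\wedge\lambda$, and its dual Lefschetz operator is $\frac{2}{(\lambda,\lambda)}\alpha\wedge\lambda$. Thus $G=\mathrm{Spin}(V)$ acts on both $V$ and $H$, and we write $e^\lambda=E(\beta,\lambda)$ for both actions. The group $G$ preserves the Mukai pairing $\langle v,w\rangle=\int v^\vee w$, where $v^\vee=(-1)^{j(j-1)/2}v$ on $H^j$.

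For non-orthogonal isotropic $x,y\in V_\IC$, let $h_{x,y}\in\g_\IC$ act by $2$ on $x$, by $-2$ on $y$ and by $0$ on their orthogonal complement. Let $F^k(x)\subset H_\IC$ be the sum of its eigenspaces with eigenvalue at least $k$. The filtration $F(x)$ depends only on the line $\IC x$, and $\gamma F(x)=F(\gamma x)$ for $\gamma\in G(\IC)$. The operator $h_{\beta,\alpha}$ is $j-2n$ on $H^j$. If $\sigma$ spans $H^{2,0}$, then $h_{\sigma,\bar\sigma}$ is $p-q$ on $H^{p,q}$.

The subring $SH\subset H$ generated by $H^2$ is isomorphic to the irreducible submodule of $\mathrm{Sym}^nV$ spanned by the $n$-th powers of isotropic vectors $x$. We write $x^{[n]}\in SH$ for the corresponding classes, normalized by $\alpha^{[n]}=n!$. Then $x^{[n]}$ spans $F^{2n}(x)$, we have $\beta^{[n]}=c\,\pt$, and $\lambda^{[n]}=\lambda^n$ for isotropic $\lambda\in L_\IQ$. With $o=-\alpha-r\beta$,
\begin{equation}\label{pair}
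\langle x^{[n]},y^{[n]}\rangle=(-1)^nn!\,c\,(x,y)^n,\qquad
\langle\sqrt{\td},x^{[n]}\rangle=c\,(o,x)^n
\end{equation}
(compare \cite{Be}). Indeed, for vectors of the form $e^\lambda\alpha$ this is (\ref{fujiki}), and their multiples are Zariski dense in the isotropic cone.

Let $\check X$ be a second such manifold of dimension $2n$; its invariants carry a check. An isometry $\Psi:H\to\check H$ is \emph{equivariant} if $\Psi\g\Psi^{-1}=\check\g$. The next lemma is a form of \cite[\S4]{T}.

\begin{lem}\label{sim}
Let $b_2(X)\geq7$ and let $\Psi$ be an equivariant isometry. There are a similitude $\psi:V\to\check V$ and $\kappa\in\IQ^*$ such that $\Psi\xi\Psi^{-1}=\psi\xi\psi^{-1}$ for $\xi\in\g$, and $\Psi(x^{[n]})=\kappa(\psi x)^{[n]}$ for isotropic $x$.
\end{lem}
\begin{proof}
Since $\dim V\geq9$, the only non-trivial representation of $\g$ of dimension $\dim V$ is $V$. This gives $\psi$, which is a similitude because the invariant form is unique up to a scalar. Hence $\Psi F^{2n}(x)=F^{2n}(\psi x)$, so $\Psi$ respects $SH$, and Schur's lemma gives $\kappa$.
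\end{proof}

\subsection{The integral structure}
Let $K\subset H$ be the lattice of Mukai vectors $\mathrm{ch}(\mathcal E)\sqrt{\td}$ of classes $\mathcal E\in K^0_{\rm top}(X)\oplus K^1_{\rm top}(X)$. Since the odd Chern classes vanish, $\sqrt{\td}$ is the normalized Gamma class, so this is the usual integral structure of mirror symmetry \cite{I}. It has the following properties.
\begin{enumerate}
\item[(K1)] $K$ contains $\sqrt{\td}$ and $\pt$, and the Mukai pairing is integral on its even part. The degree two component of an element of $K$ lies in $L$.
\item[(K2)] For $\lambda\in L_\IQ$, the operator $e^\lambda$ preserves $K_R$ if and only if $\lambda\in L_R$. For necessity, apply it to $\sqrt{\td}$. For sufficiency, use the binomial series and the fact that $\binom tj\in R$ for $t\in R$.
\item[(K3)] Parallel transport operators, and derived equivalences between projective manifolds, induce equivariant isometries respecting $K$. For derived equivalences this follows from Riemann--Roch and \cite[Theorem A]{T}.
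\end{enumerate}
In particular we may replace $X$ by a deformation whenever convenient.

\section{Variations attached to lattice polarized manifolds}\label{var}

Fix the connected component of the marked moduli space containing $X$. It orients the positive three-spaces of $L_\IR$ by $(\mathrm{Re}\,\sigma,\mathrm{Im}\,\sigma,\omega)$, with $\omega$ a K\"ahler class \cite[\S4]{Mar}. Let $M\subset L$ be a primitive sublattice of signature $(1,\mathrm{rk}\,M-1)$ and put $N=M^\perp$. Choose a component $D_M^+$ of the period domain of $N$ and a component $C^+(M)$ of the positive cone of $M$, compatibly with this orientation, and set
\[
\mathcal T_M=M_\IR+iC^+(M).
\]
A very general $(\sigma,w)\in D^+_M\times\mathcal T_M$ is realized by a marked manifold with period $\sigma$, Picard lattice $M$ and K\"ahler class $\mathrm{Im}\,w$ (see \cite[\S5]{Mar} and \cite{AV}). So $\mathcal T_M$ contains the complexified ample cones of all birational models, and no chamber has to be chosen.

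The \emph{$B$-variation} is the family of Hodge filtrations
\[
F_B(\sigma)=F(\sigma),\qquad F_B^k(\sigma)=\bigoplus_{p-q\geq k}H^{p,q},\qquad\sigma\in D_M^+ .
\]
The Gromov--Witten invariants of $X$ vanish in nonzero degree, so the quantum product is the cup product. In a flat frame for the quantum connection, the \emph{$A$-variation} is therefore
\[
F_A(w)=F(e^w\alpha),\qquad F_A^k(w)=e^wH_\IC^{\leq2n-k},\qquad w\in\mathcal T_M .
\]
A \emph{$B$-field} is a class $b\in L_\IQ$. It defines a Brauer class on each member of the family, and the corresponding twisted K-theory lattice is $e^bK$. By the \emph{family $(M,b)$} we mean the two variations together with this lattice.

A \emph{cusp} is a primitive isotropic vector $f\in N$. The logarithms of the unipotent monodromies at $f$ are of the form $f\wedge a$. For $(a,a)>0$ their weight filtration is $F(f)$, up to indexing. The corresponding filtration at the large radius limit is $F^k(\beta)=H_\IC^{\geq 2n+k}$.

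\begin{defi}
Let $(\check M,\check b)$ be a family of irreducible holomorphic symplectic manifolds $\check X$ of dimension $2n$ and of any deformation type. It is a \emph{mirror of $(M,b)$ over $R$ at $f$} if there are an equivariant isometry $\Psi:H\to\check H$ and biholomorphic maps $\tau:D_M^+\to\mathcal T_{\check M}$ and $\check\tau:D^+_{\check M}\to\mathcal T_M$ such that
\begin{enumerate}
\item[(M1)] $\Psi(e^bK_R)=e^{\check b}\check K_R$;
\item[(M2)] $\Psi F_B(\sigma)=F_A(\tau\sigma)$ and $\Psi F_A(\check\tau\check\sigma)=F_B(\check\sigma)$ for all $\sigma$ and $\check\sigma$;
\item[(M3)] $\Psi F(f)=F(\check\beta)$.
\end{enumerate}
We call $\tau$ the \emph{mirror map}. For $R=\IZ$ we speak of an \emph{integral mirror}.
\end{defi}

\begin{rem}
Equivariance is implied by the usual requirement that the Yukawa algebra of $X$ correspond to the cohomology ring of $\check X$ \cite{V}. In degree two this asks that $\Psi$, on graded pieces, turn the action of $\bigoplus_{i+j=2}H^i(\Lambda^jT_X)$ into that of $H^2(\check X,\IC)$. Being real, $\Psi$ respects the gradings defined by the filtrations and their conjugates. For these gradings the two spaces of operators are the degree $-2$ parts of $\g_\IC$ and $\check\g_\IC$ (see \cite[\S2]{T}), and together with their conjugates they generate these algebras.
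\end{rem}

\begin{pro}\label{exch}
Let $\gamma\in G(\IQ)$ satisfy $\gamma f\in\IQ\beta$. There are $b'\in L_\IQ$ and a primitive hyperbolic sublattice $\check M\subset L$ such that $\Psi=e^{-b'}\gamma$ satisfies {\rm(M2)} and {\rm(M3)}.
\end{pro}
\begin{proof}
Put $V_M=\IQ\alpha\oplus M_\IQ\oplus\IQ\beta$, the orthogonal complement of $N$ in $V$. The space $\gamma V_M$ is non-degenerate and lies in $\beta^\perp=L_\IQ\oplus\IQ\beta$. It therefore projects isometrically onto a subspace $\check N_\IQ\subset L_\IQ$, and its $\beta$-coordinate has the form $(b',\cdot)$. Set $\check M=L\cap\check N_\IQ^\perp$. Then $\Psi$ maps $V_M$ onto $\check N_\IQ$ and $N_\IQ$ onto $V_{\check M}$.

The map $w\mapsto[e^w\alpha]$ identifies $\mathcal T_M$ with a component of the period domain of $V_M$, and similarly for $\check M$. So $\Psi$ and $\Psi^{-1}$ induce maps $\tau$ and $\check\tau$, for a suitable choice of components on the mirror side. Conditions (M2) and (M3) follow from $\Psi F(x)=F(\Psi x)$.

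It remains to see that the components so chosen are compatible. The real and imaginary parts of $e^w\alpha$ and $\sigma$ span a positive four-space, with the orientation of $(\alpha-\beta,\mathrm{Im}\,w,\mathrm{Re}\,\sigma,\mathrm{Im}\,\sigma)$. This orientation is preserved by the connected group $G(\IR)$ and by the exchange of the two planes.
\end{proof}

\section{Mirror symmetry}\label{mirror}

\subsection{The mirror map}
For a hyperbolic pair $f,g\in L_\IQ$ we define
\begin{equation}\label{s}
s(f,g)=e^{g}\,E(\alpha,-f)\,e^{g}\in G(\IQ).
\end{equation}
A direct computation shows that it fixes $\langle\alpha,\beta,f,g\rangle^\perp$ pointwise and acts by
\begin{equation}\label{sact}
f\mapsto\beta\mapsto-f,\qquad\alpha\mapsto g\mapsto-\alpha .
\end{equation}
Consequently $s(f,g)s(g,f)$ exchanges $\alpha$ with $\beta$, and $f$ with $-g$.

\begin{teo}\label{all}
For every deformation type there is an integer $k\geq1$ with the following property. Let $M$ be as above, $f\in N$ any cusp, $g\in N_\IQ$ an isotropic vector with $(f,g)=1$, and $\check M=N\cap\langle f,g\rangle^\perp$. Then $(\check M,g/k)$ is an integral mirror of $(M,-g/k)$ at $f$. The mirror map is
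\[
\tau:\left[\tfrac1kg-z-\tfrac k2(z,z)f\right]\longmapsto z,
\]
and $\Psi$ conjugates $E(kf,a)$ to $e^a$ for $a\in\check M$. In particular $(\check M,0)$ is a mirror of $(M,0)$ over $\IQ$.
\end{teo}
\begin{proof}
The operators $\alpha\wedge\lambda$ on $H$ are rational, nilpotent and commute with each other. Clearing denominators for a basis of $L$, we find $k$ such that $E(\alpha,k\lambda)$ preserves $K$ for all $\lambda\in L$. By (\ref{s}), $\Psi=s(kf,g/k)$ maps $e^{-g/k}K$ onto $e^{g/k}K$. By (\ref{sact}) it maps $V_M$ onto $M_\IQ\oplus\IQ f\oplus\IQ g$. So the proof of Proposition \ref{exch} applies, with $b'=0$ and the given $\check M$. Finally $\Psi$ sends $g/k-z-\frac k2(z,z)f$ to $-e^z\alpha$, and $kf\wedge a$ to $\beta\wedge a$.
\end{proof}

If $N=U(m)\oplus\check M$ with $f,g\in U(m)_\IQ$, then $\check M$ is the mirror lattice of \cite{C}, and $\tau$ is the tube domain coordinate used there, up to scale.

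\subsection{The Griffiths--Yukawa coupling}
The $B$-field of Theorem \ref{all} pairs non-trivially with $f$. From now on we are interested in $B$-fields with $(b,f)=0$, and above all in $b=0$. In this case the $2n$-point coupling at the cusp prescribes the Fujiki constant of a mirror, by formula (\ref{cc}) below, and this gives obstructions.

\begin{pro}\label{obs}
Let $b_2(X)\geq7$ and $(b,f)=0$, and suppose that $(M,b)$ has a mirror over $R$ at $f$. Then there are $\mu\in\IQ^*$ and $u\in V$, with $(u,f)=1$, such that the following hold.
\begin{enumerate}
\item We have $f^n/\mu\in K_R$. If $x\in V$ is isotropic and $x^{[n]}\in K_R$, then $\mu(u,x)^n\in R$.
\item If $Z$ is a compact complex submanifold of dimension $n-1$ of a deformation of $X$, then $\int_Zf^{n-1}\in\mu R$.
\item Suppose that $f^\perp\cap L$ contains a copy of $U$ with $E(f,a)\in\Mo^2(L)$ for all $a\in U$. Then $\mu^2/c\in R$ and $n(u,u)\mu^2/c\in R$.
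\end{enumerate}
\end{pro}
\begin{proof}
Since $e^bf=f$, we may replace $\Psi$ by $e^{-\check b}\Psi e^b$. Then $\Psi K_R=\check K_R$ and (M3) still holds. Let $\psi,\kappa$ be as in Lemma \ref{sim}, scaled so that $\psi f=\check\beta$, and let $\nu$ be the multiplier of $\psi$.

We multiply the form on $\check L$ by $\nu$. The old space $\check V$ maps to the new one, compatibly with $\check\g$, by the similitude which fixes $\check\beta$ and divides $\check\alpha$ and $\check L_\IQ$ by $\nu$; its multiplier is $\nu^{-1}$. Formulas (\ref{fujiki})--(\ref{pair}) remain valid with new constants $\check c,\check r$, and we shall not use integrality of the form on $\check L$. So we may assume that $\psi$ is an isometry. It induces an isometry $f^\perp/\IQ f\to\check L_\IQ$, written $a\mapsto\bar a$, and $\Psi$ conjugates $f\wedge a$ to cup product with $\bar a$.

Put $\mu=\kappa\check c$ and $u=\psi^{-1}\check o$. Then $(u,f)=1$ and $(u,u)=-2\check r$. By (\ref{pair}) we have $\kappa^2\check c=c$, that is
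\begin{equation}\label{cc}
\check c=\mu^2/c .
\end{equation}

(1) We have $\Psi(f^n)=\mu\,\pt$ and $\langle\sqrt{\td},\Psi x^{[n]}\rangle=\mu(u,x)^n$. Now apply (K1).

(2) The operator $f\wedge\beta$ is cup product with $-f$. By (K2) on both sides, for $t\in\IQ$ we have $t\bar\beta\in\check L_R$ if and only if $tf\in L_R$, that is $t\in R$. Hence there is $\ell\in H_2(\check X,\IZ)$ with $t_0=\int_\ell\bar\beta\in R^*$. Represent $\ell$ by a map from $S^2$. The Gysin map in K-theory gives $v\in\check K$ of the form $\ell+t_1\pt$, where $\ell$ is viewed in $\check H^{4n-2}$.

Since $v\in\check\g\cdot\pt$, the class $v'=\Psi^{-1}v\in K_R$ lies in $\g\cdot f^n$. As $(\alpha\wedge\lambda)f^n=n(\lambda,f)f^{n-1}$, we get $v'=t_2f^{n-1}$ modulo $H^{\geq2n}$ for some $t_2\in\IQ$. From
\[
fv'=\Psi^{-1}(-\bar\beta v)=-t_0f^n/\mu
\]
we find $t_2=-t_0/\mu$. Pairing $v'$ with the Mukai vector of $\mathcal O_Z$ gives $t_2\int_Zf^{n-1}\in R$.

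(3) Let $a\in U$, and let $\eta$ be a monodromy operator of $H$ acting on $L$ as $E(f,a)$. Then $\eta$ and $E(f,a)$ agree on $SH$, since both fix $1$ and conjugate cup products with $H^2$ in the same way. So $\Psi\eta\Psi^{-1}$ preserves $\check K_R$ and equals $e^{\bar a}$ on $SH(\check X)$. It also preserves the complement $SH(\check X)^\perp$, which lies in degrees greater than $2$. It therefore sends $\sqrt{\td}$ to $1+\bar a+\cdots$, and $\bar a\in\check L_R$.

By (K1) and (K2), $\check P((a,a)/2)\in R$. Since $(a,a)/2$ takes every integer value, $\check P$ is an $R$-linear combination of the $\binom tj$ with $j\leq n$, and so $n!\check P\in R[t]$ (this is the argument of \cite[\S2]{DHMV}). We conclude by (\ref{RR}) and (\ref{cc}).
\end{proof}

\section{The known deformation types}\label{known}

In this section $X$ is of known type and $n\geq2$.

\begin{teo}\label{main}
Let $M\subset L$ be a primitive hyperbolic sublattice, $f\in N$ a cusp of divisor $d$ in $L$, and $b$ a $B$-field with $(b,f)=0$. Then $(M,b)$ has a mirror over $R$ at $f$ if and only if $cd\in R^*$. In that case there is a mirror of the same deformation type as $X$.
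\end{teo}

The existence part rests on the following statement, proved in \S\ref{FM} and \S\ref{six}.

\begin{pro}\label{int}
If $c\in R^*$, there is $\epsilon\in L_\IQ$ such that
\begin{equation}\label{star}
E(\alpha,\lambda)\ \text{preserves}\ e^\epsilon K_R\ \text{for all}\ \lambda\in L_R.\tag{$*$}
\end{equation}
\end{pro}

\begin{lem}\label{eps}
Suppose that $c\in R^*$ and that \eqref{star} holds. Then $\tilde L_R=R\alpha\oplus L_R\oplus R\beta$ is spanned by isotropic vectors $x$ with $x^{[n]}\in e^\epsilon K_R$. Moreover $(e^\epsilon o,\tilde L_R)\subset R$; equivalently, $(\epsilon,L)\subset R$ and $r+\frac12(\epsilon,\epsilon)\in R$.
\end{lem}
\begin{proof}
The class $\beta^{[n]}=c\,\pt$ lies in $e^\epsilon K_R$. By \eqref{star} and (K2), this lattice is preserved by $s(f,g)$ for every hyperbolic pair in $L_R$. By (\ref{sact}) we may thus take for $x$ the vectors $\beta$, $\alpha$ and all isotropic vectors of divisor $1$ in $L$. These span by (L2). Pairing $(e^{-\epsilon}x)^{[n]}\in K_R$ with $\sqrt{\td}$ gives $c\,(e^\epsilon o,x)^n\in R$.
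\end{proof}

\begin{proof}[Proof of existence in Theorem \ref{main}]
Since $d\in R^*$ and $L$ is even, $f$ belongs to a hyperbolic pair $f,g\in L_R$. Take $\epsilon$ as in Proposition \ref{int}. By Lemma \ref{eps}, subtracting $(\epsilon,f)g$ from $\epsilon$ does not change $e^\epsilon K_R$, so we may assume $(\epsilon,f)=0$. Then $\gamma=s(f,g)e^{\epsilon-b}$ maps $e^bK_R$ onto $e^\epsilon K_R$, and $\gamma f=\beta$. Proposition \ref{exch} gives a mirror $(\check M,\epsilon-b')$.
\end{proof}

\subsection{Relative Fourier--Mukai transforms}\label{FM}

\begin{lem}\label{fm}
Let $\pi:X\to\IP^n$ be a projective Lagrangian fibration such that $f=c_1(\pi^*\mathcal O(1))$ satisfies $(f,L)=\IZ$. Let $\Phi$ be an autoequivalence of $D^b(X)$ commuting with $\otimes\,\pi^*\mathcal O(1)$. Suppose that $\Phi$ sends the structure sheaf of some point to a shift of a vector bundle of rank $\varrho$ on a smooth fibre. If $c\varrho\in R^*$, then \eqref{star} holds for some $\epsilon$.
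\end{lem}
\begin{proof}
Complete $f$ to a hyperbolic pair $f,g\in L$ as in (L2). Let $\varphi,\kappa$ be attached by Lemma \ref{sim} to the action of $\Phi$ on $H$. We have
\[
\kappa c^{-1}(\varphi\beta)^{[n]}=\Phi(\pt)=\pm\varrho f^n+(\text{terms of higher degree}).
\]
So we can scale $\varphi$ to get $\varphi\beta=f+t\beta$ with $t\in\IQ$, and then $\kappa=\pm c\varrho\in R^*$. By (\ref{pair}), $\kappa t^n=\langle\sqrt{\td},\Phi(\pt)\rangle$ is an integer, so $t\in R$. Replace $\Phi$ by $e^{-tg}\Phi$. This is an equivariant isometry which preserves $K_R$ and commutes with $\beta\wedge f$, and now $\varphi\beta=f$.

The multiplier $\nu$ of $\varphi$ satisfies $\kappa^2\nu^n=1$ by (\ref{pair}), so $\nu\in R^*$. Conjugation by $\varphi$ sends $x\wedge y$ to $\nu^{-1}\varphi x\wedge\varphi y$. Since it fixes $\beta\wedge f$, we get $\varphi f\equiv-\nu\beta$ modulo $\IQ f$. Hence the isotropic vector $\varphi g$ satisfies $(\varphi g,f)=0$ and $(\varphi g,\beta)=-1$. It follows that $\varphi g=e^{-\epsilon}\alpha$ for some $\epsilon\in L_\IQ$ orthogonal to $f$. The operator
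\[
\Phi e^{\nu g}\Phi^{-1}=\exp(f\wedge\varphi g)=e^{-\epsilon}E(\alpha,-f)e^{\epsilon}
\]
preserves $K_R$, so $E(\alpha,f)$ preserves $e^\epsilon K_R$. As $\alpha\wedge f$ commutes with $\beta\wedge f$, we may add to $\epsilon$ a rational multiple of $f$, and assume that $(\epsilon,g)=0$ as well.

By (L1) there is a vector of square $-2$ in $L$ orthogonal to $f$, $g$ and $\epsilon$. The product of the reflections in this vector and in $f-g$ comes from a monodromy operator. This operator fixes $\epsilon$ and exchanges $f$ and $g$, so $E(\alpha,g)$ preserves $e^\epsilon K_R$ too. Hence so does $s(f,g)s(g,f)$. The latter element preserves $L$ and sends $\beta$ to $\alpha$. Conjugating by it the operators $E(\beta,\lambda)$, $\lambda\in L_R$, we obtain \eqref{star}.
\end{proof}

This gives Proposition \ref{int} in three of the four cases.

\smallskip
{\bf The $K3^{[n]}$ case.} Let $S$ be a K3 surface with Picard group generated by an ample class $h$ of square $2n-2$, and let $X\to|h|$ be the compactified Jacobian of degree zero. Then $L=(0,h,1-n)^\perp$ in the Mukai lattice, and $f=\pm(0,0,1)$. This class pairs to $\pm1$ with $(1,x,0)\in L$, where $x\cdot h=1-n$. The curves in $|h|$ are integral and planar, so Arinkin's Poincar\'e sheaf on $X\times_{|h|}X$ gives an autoequivalence \cite[Theorem C]{Ar}. Lemma \ref{fm} applies with $\varrho=1$.

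\smallskip
{\bf The OG10 case.} Let $X\to\IP^5$ be the compactified intermediate Jacobian fibration of a general cubic fourfold \cite{LSV}. It has a rational section, so $f$ is primitive and hence of divisor $1$. By Yu \cite{Y} (see also \cite[Theorem 2.9]{HS}), the Poincar\'e bundle of the smooth fibres extends to a sheaf on $X\times_{\IP^5}X$ which gives an autoequivalence. Again $\varrho=1$.

\smallskip
{\bf The Kummer case.} We use equivariant Fourier transforms, as in \cite{Mag}. Let $C_1,C_2$ be elliptic curves, let $B_i\subset C_i^{n+1}$ be the kernel of the sum, and let $X$ be the generalized Kummer variety of $C_1\times C_2$. It has a fibration $X\to B_1/\mathfrak S_{n+1}=\IP^n$ with general fibre $B_2$. The class $f$ is induced by a fibre of $C_1\times C_2\to C_1$, so $(f,L)=\IZ$. By \cite{BKR,Ha} and Mukai's Fourier transform along $B_2$, there are equivalences, linear over $\IP^n$,
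\[
D^b(X)\cong D^b_{\mathfrak S_{n+1}}(B_1\times B_2)\cong D^b_{\mathfrak S_{n+1}}(B_1\times\hat B_2),\qquad\hat B_2=C_2^{n+1}/C_2 .
\]
The map $(x_i)\mapsto((n+1)x_i-\sum x_j)$ is an equivariant isogeny $\hat B_2\to B_2$ whose kernel is killed by $n+1$. The linearized bundle $\mathcal O(0)^{\boxtimes(n+1)}|_{B_2}$ has Euler characteristic $n+1$. So its pull-back $\mathcal L$ to $\hat B_2$ is ample and linearized, and $\chi(\mathcal L)$ divides a power of $n+1$.

Let $\Phi$ correspond to $\otimes\mathcal L$. A point of a general fibre corresponds to a free orbit with distinct projections to $B_1$. So $\Phi$ sends it to a shift of a bundle of rank $\chi(\mathcal L)$ on that fibre, and Lemma \ref{fm} applies when $n+1\in R^*$.

\subsection{O'Grady's sixfolds}\label{six}
We now prove Proposition \ref{int} in type OG6, with $\frac12\in R$ and $\epsilon=0$.

We recall the geometry from \cite{LS} and \cite[\S\S2--5]{MRS}. Let $X\to\bar X$ be the symplectic resolution of the Albanese fibre of O'Grady's moduli space on an abelian surface $A$. The singular locus of $\bar X$ is $\Sigma=T/\pm1$, where $T=A\times\hat A$, and the singular locus $\Omega$ of $\Sigma$ consists of $256$ points. Along $\Sigma\setminus\Omega$ the variety $\bar X$ has $A_1$ singularities. There is a manifold $Y$ of $K3^{[3]}$-type with a morphism $Y\to\bar X$ of degree two, which is finite outside $\Omega$ and branched exactly over $\Sigma$.

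Near a point of $\Omega$ these spaces have the following analytic models. Here $W$ runs over the Lagrangian planes and $l$ over the lines of a symplectic space $\IC^4$:
\[
X=\{(W,q)\mid q\in\mathrm{Sym}^2W\},\quad
Y=\{(l,v\otimes w)\mid v\in l,\ w\in l^\perp\},\quad T=\IC^4 .
\]
They map to $\bar X\subset\mathrm{Sym}^2\IC^4$ by $q$, by $vw$ and by $v\mapsto v^2$, respectively.

\smallskip
\emph{Step 1: Lagrangian correspondences.} Put $Y_1=Y$ and $Y_2=T$, and let $Y_3,\dots,Y_{258}$ be the points of $\Omega$. Let $Z_i\subset X\times_{\bar X}Y_i$ be the closure of the part lying over $\bar X\setminus\Sigma$ for $i=1$, over $\Sigma\setminus\Omega$ for $i=2$, and over $Y_i$ for $i\geq3$.

Each $Z_i$ is a submanifold of $X\times Y_i$. For $i\geq3$ it is a quadric threefold. Outside $\Omega$, $Z_1$ is the blow-up of $Y$ along the smooth preimage of $\Sigma$, and $Z_2$ is a $\IP^1$-bundle over $T$. Near $\Omega$ they are the vector bundles
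\[
Z_1=\{(l,W,v\otimes w)\mid v\in l\subset W,\ w\in W\},\qquad Z_2=\{(W,v)\mid v\in W\}.
\]
The symplectic form of $X$ induces symplectic forms on $\bar X\setminus\Sigma$ and on $\Sigma\setminus\Omega$. Their pull-backs extend to symplectic forms on $Y$ and on $T$. Hence $Z_i$ is Lagrangian in $X\times Y_i$, for the difference of the two forms.

It follows that $\td(X\times Y_i)$ restricts to $\hat A(Z_i)^2$ on $Z_i$. The binomial series defines a square root of the canonical bundle in $K^0_{\rm top}(Z_i)[\frac12]$, and the product of its Chern character with $\td(Z_i)$ is $\hat A(Z_i)$. By Riemann--Roch, its direct image has Mukai vector exactly $[Z_i]$. Therefore the correspondences
\[
Z_i^*:H^*(X,\IQ)\to H^*(Y_i,\IQ),\qquad Z_{i*}:H^*(Y_i,\IQ)\to H^*(X,\IQ)
\]
respect the lattices $K_R$, defined for $T$ and for a point in the same way as for $X$.

\smallskip
\emph{Step 2: the diagonal.} We argue as for semismall maps \cite{dCM}. The fibre product $X\times_{\bar X}X$ has pure dimension $6$. Its components are the diagonal, the closure of the part over $\Sigma\setminus\Omega$, and the $256$ products of quadrics. By the refined intersection product, $Z_{i*}Z_i^*$ is induced by an integral combination of those components which lie over the image of $Y_i$. The matrix of coefficients is thus triangular. Its diagonal entries are computed over the open strata, where the $Y_i$ are \'etale covers, and they are $2,2,1,\dots,1$. Hence
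\begin{equation}\label{diag}
\id_H=\sum a_i\,Z_{i*}Z_i^*,\qquad a_i\in\IZ[\tfrac12].
\end{equation}

\smallskip
\emph{Step 3: dual Lefschetz operators.} The group $H^2(\bar X,\IZ)$ embeds in $L$ as a lattice $3U\oplus\langle-2\rangle$, orthogonal to the exceptional divisor $\tilde\Sigma$, and $(\tilde\Sigma,\tilde\Sigma)=-8$ \cite{PR,R1}. Take a hyperbolic pair $f,g\in H^2(\bar X,\IZ)$ and put $\theta=f+g$. We also write $\theta$ for its pull-backs. On $X$ its dual Lefschetz operator is $\Lambda=\alpha\wedge\theta$. We claim that on each $Y_i$ it has a dual Lefschetz operator $\Lambda_i$, and that $\exp(t\Lambda_i)$ preserves $K_R$ for $t\in R$.

For $i\geq3$ this is trivial. On $Y$, the equality $\int_Y\theta^6=2\int_X\theta^6$ and (\ref{fujiki}) show that $\theta$ has square $4$, so $\Lambda_1=\frac12\alpha\wedge\theta$. We already know \eqref{star} for $Y$. The lattice $H^2(Y,R)$ is unimodular, so by Lemma \ref{eps} we may take $\epsilon=0$ there. This proves the claim for $i=1$.

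The divisor $\tilde\Sigma$ has degree $-2$ on the general fibres of $\tilde\Sigma\to\Sigma$. So the polarized Fujiki formula gives
\[
\int_T\theta^4=2\int_\Sigma\theta^4=-\int_X\tilde\Sigma^2\theta^4=-3c\,(\tilde\Sigma,\tilde\Sigma)(\theta,\theta)^2=4!\cdot16 .
\]
Thus $\theta$ is a perfect alternating form on $H_1(T,R)$. In a symplectic basis, $\Lambda_2$ is a sum of four commuting double contractions, each of square zero. So $\exp(t\Lambda_2)$ preserves $K_R=H^*(T,R)$, and the claim is proved.

The maps $Z_{i*}$ commute with $\theta$, because $Z_i$ lies in the fibre product over $\bar X$. They preserve the grading centred at the middle degree, because $Z_i$ is half-dimensional. They are therefore maps of $\mathfrak{sl}_2$-modules, and (\ref{diag}) gives
\[
E(\alpha,t\theta)=\exp(t\Lambda)=\sum a_i\,Z_{i*}\exp(t\Lambda_i)Z_i^* .
\]
So $E(\alpha,t\theta)$ preserves $K_R$ for all $t\in R$. By monodromy the same is true with $\theta$ replaced by $E(f,a)\theta=\theta-a-\frac12(a,a)f$, for any $a\in L$ orthogonal to $f$ and $g$. These vectors span $L_R$. This completes the proof of Proposition \ref{int}.\hfill$\square$

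\subsection{The obstruction}

\begin{proof}[End of the proof of Theorem \ref{main}]
Suppose that a mirror exists and that a prime $p\mid cd$ is not invertible in $R$. We may enlarge $R$ to $\IZ_{(p)}$. Let $\mu$ and $u$ be as in Proposition \ref{obs}. Type OG10 does not occur, since there $cd=1$. In the other cases we first show that $1/\mu\in R$.

Let $X$ be a Hilbert scheme or a generalized Kummer variety, and write $f=x+l\delta$. Consider a smooth curve $C$ of genus $g_C$ in the surface and a complete linear system $\IP^{n-1}$ of degree $m$ on $C$. Suppose that adding a fixed point outside $C$ embeds it as a submanifold $Z\subset X$. On a line of $Z$ the class $x$ has degree $x\cdot C$, and $\delta$ has degree $m+g_C-1$, by the Hurwitz formula. Hence
\[
\int_Zf^{n-1}=\bigl(x\cdot C+l(m+g_C-1)\bigr)^{n-1}.
\]

In type $K3^{[n]}$ we take $C$ rational and $m=n-1$. Here $p$ divides $x$ and $n-1$ but not $l$. So the integral is prime to $p$.

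In Kummer type $p\mid n+1$. We take $m=n$, for $C$ a general translate of an elliptic subgroup, and the additional point such that the total sum is zero. The integral is then congruent to $(x\cdot C-l)^{n-1}$ modulo $p$. In a suitable basis $x=x_1e_1\wedge e_2+x_2e_3\wedge e_4$. So $x$ vanishes on one coordinate $2$-torus, and unless $p\mid x$ it is nonzero modulo $p$ on another. If $p\mid x$, then $p\nmid l$. In either case there is a coordinate $2$-torus $C$ with $x\cdot C\not\equiv l$, and we deform the complex structure of the surface so as to make it holomorphic. Again the integral is prime to $p$.

In these two cases Proposition \ref{obs}(2) gives $1/\mu\in R$.

In type OG6, take a principally polarized abelian surface $(A,\Theta)$ of Picard number one and the Mukai vector $(0,2\Theta,-4)$. The resolved Albanese fibre is of type OG6 \cite{PR}, and its support map to $|2\Theta|=\IP^3$ has the rational section $C\mapsto\mathcal O_C$. The pull-back of the hyperplane class is therefore primitive and isotropic, and by (L2) we may assume that it is $f$. If $Z$ is the closure of the section, pairing $f^3/\mu\in K_R$ with the Mukai vector of $\mathcal O_Z$ gives $1/\mu\in R$.

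The hypothesis of Proposition \ref{obs}(3) holds by (L1), so $\mu^2/c\in R$. It follows that $c$ and $\mu$ are units in $R$, and that $n(u,u)\in R$. This is already a contradiction in Kummer type and in type OG6.

There remains type $K3^{[n]}$ with $p\mid d$. We claim that for $y\in V$,
\begin{equation}\label{claim}
(y,\tilde L_R)\subset R\ \text{ and }\ n(y,y)\in R\quad\Longrightarrow\quad(y,f)\in pR .
\end{equation}
Indeed, the first condition gives $y=y_0+j\delta/(2n-2)$, with $j\in R$ and $y_0\in\tilde L_R$ orthogonal to $\delta$. Since $p\nmid n$, the second gives $j^2\in(2n-2)R$, so $j\in pR$. As $p\mid x$, we get $(y,f)=(y_0,x)-jl\in pR$.

Let $\epsilon$ be as in Proposition \ref{int}. The polynomial $P$ of $X$ takes integer values on $\IZ$, so $n(o,o)=-2nr$ is an integer by (\ref{RR}). By Lemma \ref{eps} we can apply (\ref{claim}) to $e^\epsilon o$, and we obtain $(\epsilon,f)\in pR$. By Lemma \ref{eps} and Proposition \ref{obs}(1) we also have $(e^\epsilon u,\tilde L_R)\subset R$, so (\ref{claim}) applies to $e^\epsilon u$. Then
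\[
1=(u,f)=(e^\epsilon u,f)+(\epsilon,f)(e^\epsilon u,\beta)\in pR,
\]
a contradiction.
\end{proof}

\subsection{The lattice-theoretical mirror pairs}
When $c=1$, no rescaling of the mirror map is needed in Theorem \ref{all}.

\begin{cor}
Let $X$ be of type $K3^{[n]}$ or {\rm OG10}, and let $\epsilon$ satisfy \eqref{star} for $R=\IZ$. For $M,f,g,\check M$ as in Theorem \ref{all}, the family $(\check M,\epsilon+g)$ is an integral mirror of $(M,\epsilon-g)$ at $f$, with mirror map $[g-z-\frac12(z,z)f]\mapsto z$. One can take $\epsilon=0$ in type {\rm OG10} and $\epsilon=\delta/2$ in type $K3^{[2]}$.
\end{cor}
\begin{proof}
By (\ref{s}) and \eqref{star}, $s(f,g)$ maps $e^{\epsilon-g}K$ onto $e^{\epsilon+g}K$, and we conclude as in Theorem \ref{all}. By Lemma \ref{eps}, $\epsilon\in L^*$ and $r+\frac12(\epsilon,\epsilon)\in\IZ$. We have $r=2$ in type OG10 and $r=5/4$ in type $K3^{[2]}$ \cite[\S3]{Be}. In both cases this determines the class of $\epsilon$ in $L^*/L$.
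\end{proof}

\begin{rem}
If $N=U\oplus\check M$ and $f,g\in U$, both $B$-fields reduce to $\epsilon$. So the mirror pairs of \cite{C} with $m=1$ are integral mirror pairs as they stand in type OG10, and after twisting both sides by $\delta/2$ in type $K3^{[2]}$. This covers the examples of polarized fourfolds and of non-symplectic involutions given there. In Kummer type and in type OG6 the same pairs are mirror over $\IQ$ by Theorem \ref{all}, and never over $\IZ$ by Theorem \ref{main}.
\end{rem}

\end{document}
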